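\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{The Ising magnetization exponent on $\Z^2$ without RSW}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Camia, Garban and Newman that the
critical Ising model on $\Z^2$ in a small external field $h>0$ satisfies
\[
\av{\sigma_0}_{\beta_c,h}\asymp h^{1/15}.
\]
Like theirs, the proof starts from Wu's asymptotics for the zero-field
two-point function. Otherwise it needs only classical correlation inequalities
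and the self-duality of FK percolation. It uses no Russo--Seymour--Welsh (RSW)
estimate and no second moment argument. The observation that replaces RSW is
that, by the GHS inequality, the eight symmetric images of a $+$ path magnetize
the origin at most eight times as much as the path alone.
\end{abstract}

\section{Introduction}

Throughout, the inverse temperature is $\beta_c=\frac12\ln(1+\sqrt2)$. Given a
finite set $D\subset\Z^2$ and a field $g\in[0,\infty)^D$, let
$\av{\cdot}_{D,g}$ be the expectation for the probability measure on
$\{-1,1\}^D$ with weights proportional to
\[
\exp\Big(\beta_c\sum_{\{x,y\}\subset D,\ x\sim y}\sigma_x\sigma_y
+\sum_{x\in D}g_x\sigma_x\Big).
\]
It will be useful to regard the $+$ boundary condition as a field, namely
\[
b^D_x:=\beta_c\,\#\{y\notin D: y\sim x\},\qquad x\in D.
\]
For $h\ge0$ we put $\av{\cdot}^+_{D,h}:=\av{\cdot}_{D,\,b^D+h\one}$. Let
$\Lambda_L:=[-L,L]^2\cap\Z^2$. As $L\to\infty$, the states
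$\av{\cdot}^+_{\Lambda_L,h}$ converge to a state $\av{\cdot}_{\beta_c,h}$ that is
invariant under all symmetries of the lattice. (Any other boundary condition
gives the same limit.) We write
\[
m(h):=\av{\sigma_0}_{\beta_c,h}.
\]
The purpose of this note is to give a simpler proof of the following result.

\begin{theorem}[Camia, Garban and Newman \cite{CGN}]\label{th.main}
There are constants $0<c\le C<\infty$ such that, for all $0<h\le1$,
\[
c\,h^{1/15}\le m(h)\le C\,h^{1/15}.
\]
\end{theorem}

As in \cite{CGN}, the value of the exponent comes from one exact computation at
zero field. Put $G(x):=\av{\sigma_0\sigma_x}_{\beta_c,0}$ and $\rho(n):=G(n,n)$.

\begin{theorem}[Wu \cite{Wu,MW}; see the appendix of \cite{CHM} for a short
proof]\label{th.Wu}
The sequence $n^{1/4}\rho(n)$ converges to a limit in $(0,\infty)$.
\end{theorem}

We first describe the earlier proofs. The argument of \cite{CGN} uses the RSW
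theorem of Duminil-Copin, Hongler and Nolin \cite{DHN}, itself obtained from
Smirnov's fermionic observable, in both directions. For the upper bound, RSW
gives two moment estimates on the magnetization of a box with $+$ boundary
condition. For the lower bound, it gives the tail of the volume of an FK cluster,
through a second moment computation with three-point connectivities. Later,
Camia, Jiang and Newman \cite{CJN} deduced from the near-critical scaling limit
that $h^{-1/15}m(h)$ converges. Duminil-Copin and Manolescu \cite{DM} proved
the corresponding scaling relation for cluster weights $q\in[1,4]$. Both works
also depend on RSW theory.

Parts of the argument can be shortened with known tools. Inequality
\eqref{e.upper} below is a one-site form of the GHS bound in
\cite[Section~2]{CGN}, which goes back to Newman (see also
\cite[(14.230)]{FFS}). The one-site form appears in
\cite[proof of Theorem~1.1]{EGPS} and \cite[Section~9]{Pei}. Our lower bound is
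the classical argument for the Buckingham--Gunton inequality \cite{BG,Fisher,New},
whose relevance is pointed out in \cite{CGN}. We claim no novelty for these two
steps.

After these shortcuts one real difficulty remains, the hyperscaling bound
$\av{\sigma_0}^+_{\Lambda_L,0}\le C\sqrt{\rho(L)}$. Its standard proof
\cite{DHN} surrounds the origin by an open circuit, and the circuit is supplied
by RSW. Our contribution is a direct proof of this bound
(Proposition~\ref{pr.arm}) from a single crossing of a square. We do not need
an open circuit: the mirror images of the crossing enclose the origin, and GHS
shows that discarding seven of the eight images costs at most a factor $8$.
Reflecting an explored crossing to produce a symmetric domain is a familiar
device in proofs of RSW, used for FK percolation by Beffara and Duminil-Copin
\cite{BD}. We have not seen it combined with GHS in this way.

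\medskip
We close the introduction with the three correlation inequalities that we use.
By Griffiths' inequalities (see \cite[Chapter~3]{FV}), for $A\subset D$ and
$\sigma_A=\prod_{x\in A}\sigma_x$, the correlation $\av{\sigma_A}_{D,g}$ is
nonnegative and nondecreasing in $g$, while $\av{\sigma_A}^+_{D,h}$ is
nonincreasing in $D$. Moreover,
\begin{equation}\label{e.Griffiths}
\av{\sigma_A}_{D,0}\le\av{\sigma_A}_{\beta_c,0}\le\av{\sigma_A}_{\beta_c,h}
\le\av{\sigma_A}^+_{D,h}.
\end{equation}

The inequalities of Messager and Miracle-Sol\'e \cite{MMS} state that
\begin{equation}\label{e.MMS}
G(x_1+1,x_2)\le G(x)\ \text{ if }x_1\ge0,\qquad
G(x_1+1,x_2-1)\le G(x)\ \text{ if }x_1\ge x_2.
\end{equation}
Together with lattice symmetry, they give
$\rho(L)\le G(x)\le G(k,0)\le\rho(\lfloor k/2\rfloor)$ whenever
$\|x\|_\infty=k\le L$. Hence $\chi(L):=\sum_{x\in\Lambda_L}G(x)$ satisfies
\begin{equation}\label{e.chi}
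|\Lambda_L|\,\rho(L)\le\chi(L)\le1+\sum_{k=1}^L8k\,\rho(\lfloor k/2\rfloor).
\end{equation}

Finally, for $0\in D$, consider the magnetization at the origin as a function of
the field:
\[
F_D(g):=\av{\sigma_0}_{D,g},\qquad\text{so that}\qquad
\partial_xF_D(g)=\av{\sigma_0\sigma_x}_{D,g}
-\av{\sigma_0}_{D,g}\av{\sigma_x}_{D,g}\ge0,
\]
where $\partial_x=\partial/\partial g_x$.

\begin{theorem}[GHS inequality \cite{GHS}]
For all $x,y\in D$, one has $\partial_x\partial_yF_D\le0$ on $[0,\infty)^D$.
\end{theorem}

\begin{corollary}\label{cor.GHS}
For all $g,g'\in[0,\infty)^D$,
\begin{itemize}
\item[(i)] $F_D(g+g')\le F_D(g)+F_D(g')$;
\item[(ii)] $g\cdot\nabla F_D(g)\le F_D(g)\le g\cdot\nabla F_D(0)$.
\end{itemize}
\end{corollary}

\begin{proof}
By spin-flip symmetry $F_D(0)=0$, and by GHS every coordinate of $\nabla F_D$ is
nonincreasing in the field. Therefore
\[
F_D(g+g')-F_D(g)=\int_0^1g'\cdot\nabla F_D(g+tg')\,dt
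\le\int_0^1g'\cdot\nabla F_D(tg')\,dt=F_D(g'),
\]
which is (i). For (ii), bound the integrand in
$F_D(g)=\int_0^1g\cdot\nabla F_D(tg)\,dt$ by its values at $t=1$ and $t=0$.
\end{proof}

\section{Proof of the upper bound}

Let $D=\Lambda_L$. By \eqref{e.Griffiths} and Corollary~\ref{cor.GHS},
\begin{equation}\label{e.upper}
m(h)\le F_D(b^D+h\one)\le F_D(b^D)+h\sum_{x\in D}\av{\sigma_0\sigma_x}_{D,0}
\le\av{\sigma_0}^+_{\Lambda_L,0}+h\,\chi(L).
\end{equation}
The first term on the right is controlled as follows.

\begin{proposition}\label{pr.arm}
For every $L\ge1$,
\[
\av{\sigma_0}^+_{\Lambda_L,0}\le16\sqrt{\rho(L)}.
\]
\end{proposition}

Granting the proposition, Theorem~\ref{th.Wu} and \eqref{e.chi} turn
\eqref{e.upper} into
\[
m(h)\le C\big(L^{-1/8}+h\,L^{7/4}\big).
\]
For $0<h\le1$ and $L=\lceil h^{-8/15}\rceil$, both terms are $O(h^{1/15})$. This
is the upper bound in Theorem~\ref{th.main}.\qed

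\medskip
To prove the proposition we use the infinite-volume wired FK measure $\P$ with
$q=2$ and $p=1-e^{-2\beta_c}=\sqrt2/(1+\sqrt2)$, at zero field. It is invariant
under the lattice symmetries and satisfies the FKG inequality, and the
Edwards--Sokal coupling gives $\P[0\leftrightarrow x]=G(x)$. These properties,
and those used in (a) and (c) below, can be found in
\cite[Chapters~1, 3, 4 and~6]{Grimmett}.

Let $S:=[0,L]^2\cap\Z^2$, and note that the origin is a \emph{corner} of $S$. A
\emph{crossing} is a self-avoiding path in $S$ from the left side to the right
side that meets these sides only at its endpoints. A vertex of $S$ is
\emph{below} a crossing $\gamma$ if it is joined to the bottom side by a path in
$S$ with no vertex on $\gamma$. Let $H$ be the event that some crossing is open.
We need three standard facts.

\begin{itemize}
\item[(a)] \emph{Self-duality: $\P[H]\ge\frac12$.}

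Indeed, if $H$ fails, a dual-open path joins the top and bottom of
$[\frac12,L-\frac12]\times[-\frac12,L+\frac12]$. It therefore crosses a fixed
$L\times L$ dual square vertically. The dual configuration has the law of the
free measure with the same parameters, which is dominated by $\P$. Hence
$1-\P[H]\le\P[H]$.

\item[(b)] \emph{On $H$ there is a highest open crossing $\Gamma$. The event
$\{\Gamma=\gamma\}$ depends only on those edges of $S$ that have no endpoint below
$\gamma$.}

This is a deterministic planar fact; see \cite[Proposition~2.3]{Kesten}.

\item[(c)] \emph{Let $D\ni0$ be finite, let $\gamma$ be a finite path disjoint
from $D$, and define a field on $D$ by
$g^\gamma_x:=\beta_c\,\#\{y\in\gamma:y\sim x\}$. Let $B$ be an event of positive
probability that depends only on edges with no endpoint in $D$, and on which
$\gamma$ is open. Then}
\[
\P[0\leftrightarrow\gamma\mid B]\ge F_D(g^\gamma).
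\]
Indeed, condition on all edges with no endpoint in $D$. By the domain Markov
property, on $B$ the other edges follow a finite-volume FK measure in which the
vertices of $\gamma$ are wired together. By FKG for that measure, conditioning
all edges from $D$ to $\Z^2\setminus(D\cup\gamma)$ to be closed can only lower the
probability of $0\leftrightarrow\gamma$. What is left is the FK measure on $D$
with one additional vertex, the contracted path $\gamma$. By the Edwards--Sokal
coupling, $0$ is connected to that vertex with probability $F_D(g^\gamma)$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{pr.arm}]
Write $a:=\av{\sigma_0}^+_{\Lambda_L,0}$. The main step is to show that, for every
crossing $\gamma$,
\begin{equation}\label{e.key}
\P[0\leftrightarrow\gamma\mid\Gamma=\gamma]\ge a/8.
\end{equation}
This is trivial if $0\in\gamma$, so assume that $0\notin\gamma$. Let $\Sigma$ be the
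group of the eight symmetries of $\Z^2$ that fix the origin. Put
$K:=\bigcup_{s\in\Sigma}s\gamma$, and let $D$ be the connected component of $0$ in
$\Z^2\setminus K$. Both $K$ and $D$ are invariant under $\Sigma$.

To locate $D$, we fold the plane with the maps
\[
\pi(x):=(|x_1|,|x_2|),\qquad
\pi'(x):=\big(\min(|x_1|,|x_2|),\,\max(|x_1|,|x_2|)\big).
\]
Each of them sends neighbors to neighbors and keeps every vertex in its
$\Sigma$-orbit. So each sends paths in $D$ to paths in $D$. This has two
consequences.

First, $D\subset\Lambda_{L-1}$. Otherwise, take a path in $D$ from $0$, stopped at
its first vertex with $\|x\|_\infty=L$. Its image under $\pi'$ joins the bottom of
$S$ to the top of $S$, inside $S$, without meeting $\gamma$. This is impossible.

Second, every $v\in D\cap S$ is below $\gamma$. Indeed, $\pi$ maps a path in $D$ from
$0$ to $v$ to a path in $D\cap S$ with the same endpoints. By (b), the event
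$\{\Gamma=\gamma\}$ thus depends only on edges with no endpoint in $D$, and (c)
gives
\begin{equation}\label{e.Markov}
\P[0\leftrightarrow\gamma\mid\Gamma=\gamma]\ge F_D(g^\gamma).
\end{equation}

Every vertex outside $D$ and adjacent to $D$ lies on one of the paths $s\gamma$, so
$b^D\le\sum_{s\in\Sigma}g^{s\gamma}$. Using in turn $D\subset\Lambda_L$,
monotonicity in the field with Corollary~\ref{cor.GHS}(i), and the symmetry of
$D$, we find
\[
a\le F_D(b^D)\le\sum_{s\in\Sigma}F_D(g^{s\gamma})=8\,F_D(g^\gamma).
\]
Together with \eqref{e.Markov}, this proves \eqref{e.key}.

Now let $A$ be the increasing event that $0$ is connected, by an open path of
$\Z^2$, to some open crossing of $S$. Summing \eqref{e.key} over $\gamma$ and using
(a), we get $\P[A]\ge a/16$. Let $A'$ be the image of $A$ under the reflection
$x\mapsto(L-x_2,L-x_1)$. This is the event that $(L,L)$ is connected to an open
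top-to-bottom path in $S$. Such a path meets every crossing, so $A\cap A'$ implies
$0\leftrightarrow(L,L)$. By FKG,
\[
\rho(L)\ge\P[A\cap A']\ge\P[A]^2\ge(a/16)^2.\qedhere
\]
\end{proof}

\begin{remark}
The paths $s\gamma$ with $s\ne\mathrm{id}$ are never required to be open. They
serve only to define $D$. This is why one crossing of one square is enough.
\end{remark}

\section{Proof of the lower bound}

Let $N\ge L$, $D=\Lambda_N$ and $g=b^D+h\one$. Since $g\ge h\one$ and
$\partial_xF_D\ge0$, Corollary~\ref{cor.GHS}(ii) gives
\[
h\sum_{x\in\Lambda_L}\partial_xF_D(g)\le g\cdot\nabla F_D(g)\le F_D(g).
\]
Letting $N\to\infty$ with $L$ fixed, we obtain
\[
h\sum_{x\in\Lambda_L}\big(\av{\sigma_0\sigma_x}_{\beta_c,h}-m(h)^2\big)\le m(h).
\]
By \eqref{e.Griffiths}, $\av{\sigma_0\sigma_x}_{\beta_c,h}\ge G(x)$. Therefore
\begin{equation}\label{e.lower}
\chi(L)\le|\Lambda_L|\,m(h)^2+\frac{m(h)}{h}.
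\end{equation}

For $0<h\le1$, take again $L=\lceil h^{-8/15}\rceil$. Then
$h|\Lambda_L|\ge h^{-1/15}$, and Theorem~\ref{th.Wu} gives
$\rho(L)\ge c_0h^{2/15}$ for some constant $c_0>0$. Dividing \eqref{e.lower} by
$|\Lambda_L|$ and using \eqref{e.chi}, we get
\[
c_0\,h^{2/15}\le m(h)^2+h^{1/15}m(h).
\]
So $u=h^{-1/15}m(h)\ge0$ satisfies $u^2+u\ge c_0$, and is bounded away from zero.
This completes the proof of Theorem~\ref{th.main}.\qed

\section{Without Wu's asymptotics}

Theorem~\ref{th.Wu} played no role in \eqref{e.upper}, \eqref{e.lower} or
Proposition~\ref{pr.arm}. These three inequalities determine $m(h)$ from the
zero-field two-point function, up to explicit constants. The next statement is a
variant of \cite[Theorem~4.1]{CGN}, with the average $\chi(L)/|\Lambda_L|$ in place
of $\rho(L)$.

\begin{theorem}
For $0<h<1$, let $\ell=\ell(h)$ be the smallest integer $L\ge0$ such that
$h^2|\Lambda_L|\chi(L)\ge1$. Then
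\[
\frac{1}{2\,h|\Lambda_\ell|}\le m(h)\le\frac{225}{h|\Lambda_\ell|}.
\]
\end{theorem}

\begin{proof}
Since $h<1$, we have $\ell\ge1$. The nearest-point map
$\Lambda_\ell\to\Lambda_{\ell-1}$ is at most nine-to-one, and by \eqref{e.MMS} it
does not decrease $G$. Hence $|\Lambda_\ell|\le9|\Lambda_{\ell-1}|$ and
$\chi(\ell)\le9\chi(\ell-1)$, so that $t:=h^2|\Lambda_\ell|\chi(\ell)$ lies in
$[1,81]$.

Put $u:=h|\Lambda_\ell|m(h)$. Inequality \eqref{e.lower} reads $t\le u^2+u$, which
forces $u\ge\frac12$. Inequality \eqref{e.upper}, Proposition~\ref{pr.arm} and the
bound $\rho(\ell)\le\chi(\ell)/|\Lambda_\ell|$ give $u\le16\sqrt t+t\le225$.
\end{proof}

\begin{remark}
In particular, the weaker input $\rho(n)=n^{-1/4+o(1)}$ yields
$\chi(L)=L^{7/4+o(1)}$ by \eqref{e.chi}. It follows that
$\ell(h)=h^{-8/15+o(1)}$ and $m(h)=h^{1/15+o(1)}$.
\end{remark}

\end{document}
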